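\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coroll}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\ads}{^{(*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\overline{\mathbb{C}_+}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Som}{\mathfrak{S}_\omega}
\newcommand{\pr}{\mathrm{pr}_1}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Bisectorial Hamiltonians and Riccati equations
for critically unbounded control and observation}
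\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{11.5cm}{\small\textbf{Abstract.}
We consider the algebraic Riccati equation for an analytic semigroup with
control and observation operators that are unbounded of degrees $r$ and $s$.
The Hamiltonian approach, so far available for $r+s<1$, is extended to
$r+s\le1$ and freed from compactness assumptions on the resolvent.
A Hautus condition is shown to be necessary and sufficient for the
stabilising solution to be bounded on a whole open scale of spaces.
For $r+s=1$ the endpoints of the scale are reached under a sharp condition
on singular values. The solutions given by the two spectral subspaces are
always selfadjoint on the state space.}\\[1.5ex]
\parbox{11.5cm}{\small\textbf{Keywords.} Riccati equation, Hamiltonian,
bisectorial operator, angular subspace, Hautus test, Matsaev ideal.}\\[1.5ex]
\parbox{11.5cm}{\small\textbf{Mathematics Subject Classification.}
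Primary 47N70; Secondary 47A62, 47A60, 93D15.}
\end{center}

\section{Introduction}

The optimal feedback in the linear quadratic problem for a system $(A,B,C)$
is determined by the algebraic Riccati equation
\begin{equation}\label{eq:are}
  A^*X+XA-XBB^*X+C^*C=0 .
\end{equation}
One way to solve it is to split the Hamiltonian
\[T_0=\pmat{A&-BB^*\\-C^*C&-A^*}\]
according to its spectrum in the left and right half-plane, and to show that
the resulting invariant subspaces $V_{0-}$ and $V_{0+}$ are graphs. In infinite
dimensions this was carried out by Langer, Ran and van de Rotten \cite{LRR}
for bounded $B$ and $C$, and by Tretter and Wyss \cite{TW} for unbounded
off-diagonal entries acting within the state space.

The work closest to ours is that of Wyss \cite{W}, which admits boundary
control and observation. There $A$ generates an analytic semigroup on a
Hilbert space $H$, and
\[B\in L(U,H_{-r}),\qquad C\in L(H_s\ads,Y),\]
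where $\{H_a\}$ and $\{H_a\ads\}$ are the Hilbert scales of $(I+AA^*)^{1/2}$
and $(I+A^*A)^{1/2}$. The Hamiltonian is an operator on
$V_0=H_{-r}\times H_{-s}\ads$ whenever $r,s\ge0$ and $r+s\le1$. Its dichotomy
is proved in \cite{W} for $r+s<1$, when the off-diagonal part is of lower
order. The operator $X_{0-}$ with graph $V_{0-}$ is shown to be bounded if, in
addition, $A$ has a compact resolvent and the system is either exponentially
stable or approximately controllable and observable. The parts $X_\pm$ in $H$
of the two solutions are shown to be selfadjoint if $\max\{r,s\}<\frac12$.

In this article we remove the three restrictions $r+s<1$, compact resolvent
and $\max\{r,s\}<\frac12$. Let $r+s\le1$ and consider the Hautus conditions
\begin{align}
  (\lambda-A)H_{1-r}\ads+BU&=H_{-r},\tag{S$_\lambda$}\label{S}\\
  (\bar\lambda-A^*)H_{1-s}+C^*Y&=H_{-s}\ads.\tag{D$_\lambda$}\label{D}
\end{align}
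We first show that $i\R\subset\varrho(T_0)$ if and only if both hold on $i\R$,
and that $T_0$ is then bisectorial. Assume this for the rest of the
introduction.

Our main result, Theorem~\ref{th:main}, concerns the critical case $r+s=1$, in
which all four entries of $T_0$ have the same order. Put
\[E_\theta=[H_{-r},H_s\ads]_\theta,\qquad F_\theta=[H_{-s}\ads,H_r]_\theta .\]
Then \emph{$V_{0-}$ is the graph of an operator $X_{0-}$ that is bounded from
$E_\theta$ to $F_\theta$ for every $0<\theta<1$ if and only if \eqref{S} holds
for all $\Real\lambda\ge0$.} In this case $X_{0-}$ solves \eqref{eq:are} on a
dense domain, and $A-BB^*X_{0-}$ generates an exponentially stable analytic
semigroup on each of these spaces $E_\theta$ (Theorem~\ref{th:ricc}). No
smallness or compactness is assumed. For $r+s<1$ it follows that the same
condition characterises $X_{0-}\in L(H_{-r},H_{-s}\ads)$. This contains the
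boundedness results \cite[Theorems~6.8 and~6.9]{W}.

The range $0<\theta<1$ is optimal, since for $r+s=1$ the Hamiltonian need not be
dichotomous on $V_0$ itself. For $r,s>0$ we prove that it is, and that
$\theta=0$ and $\theta=1$ may be included in the boundedness statement, if the
singular values of $B$ and $C$ satisfy
\begin{equation}\label{eq:mats}
  \sum_{n\ge1}\frac{a_n(B)^2+a_n(C)^2}{n}<\infty
\end{equation}
(Theorem~\ref{th:end}). This covers all systems with finitely many inputs and
outputs, and no weaker condition on the singular values suffices
(Proposition~\ref{pr:sharp}).

Finally, for all $r+s\le1$ the operators $X_-$ and $X_+$ are selfadjoint on $H$
whenever they exist, whether bounded or not (Theorem~\ref{th:sa}). The failure
of selfadjointness anticipated in the introduction of \cite{W} therefore does not
occur.

Optimal control gives a different route to \eqref{eq:are}. For parabolic systems
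with $r+s<1$ it yields bounded solutions and analytic closed loop semigroups
under stabilisability assumptions and without compactness, see
\cite[Chapter~2]{LT} and \cite{Mi}. In that range our contribution lies in the
exact criteria and in the selfadjointness. In the critical case, the frequency
theorem \cite{LY,An} and the theories of well-posed systems and operator nodes
\cite{St,WeWe,OS} provide the optimal cost as a quadratic form, together with
modified Riccati equations. A bounded cost form on the natural state space
$E_{1/2}$ corresponds to the single value $\theta=\frac12$ above, and we do not
claim its existence as new. To our knowledge the bounds on the whole scale, the
corresponding closed loop result and the endpoint bounds for $X_{0-}$ have not
been obtained before.

Several of our tools are borrowed. That spectral projections become bounded on
real interpolation spaces is a known principle \cite{Do,AZ}. The Hautus condition
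enters through holomorphic right inverses in the sense of Allan \cite{Al}; for
bounded $A$ and $B$ compare \cite{Ta}. The central estimate,
Lemma~\ref{le:key}, applies to the Hamiltonian a frequency domain form of the
coercivity of one-sided fractional derivatives, see e.g.\ \cite{ER}.
Condition \eqref{eq:mats} is suggested by Kalton's theorem \cite{Ka} that
perturbations from the Matsaev ideal preserve the $H^\infty$-calculus of a
sectorial operator, and the dichotomy assertion in Theorem~\ref{th:end} is a
bisectorial counterpart of it. Counterexamples built from lacunary matrices go
back to McIntosh and Yagi \cite{MY}.

The plan is the following. Sections~\ref{s:prel} and~\ref{s:scale} provide
general lemmas and the interpolation spaces. In section~\ref{s:ham} we introduce
the Hamiltonian and an energy identity, from which bisectoriality and dichotomy
are derived in section~\ref{s:bisec}. The main theorem is proved in
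section~\ref{s:ang} and selfadjointness in section~\ref{s:sa}.
Section~\ref{s:end} treats the endpoints, and section~\ref{s:ricc} the Riccati
equation and an example.

All Hilbert spaces are complex and separable, and inner products are linear in the
first argument. We write $\C_\pm$ for the open right and left half-planes,
$\int'$ for a principal value at infinity, $\pr$ for the projection onto the
first component, and $c$ for constants that may change from line to line. The
part of an operator $S$ in a subspace $W$ is its restriction to
$\{w\in\dom(S)\cap W\mid Sw\in W\}$.

\section{Preliminaries}\label{s:prel}

An operator $S$ on a Hilbert space $W$ is \emph{sectorial} if its resolvent
exists and satisfies $\|(\lambda-S)^{-1}\|\le c/|\lambda|$ on
$\CP\setminus\{0\}$, and \emph{bisectorial} if this holds on $i\R\setminus\{0\}$.
Such operators are densely defined. The sectorial operators with
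$0\in\varrho(S)$ are the generators of exponentially stable analytic semigroups.
We call $S$ \emph{dichotomous} if $i\R\subset\varrho(S)$ and $W=W_+\oplus W_-$
with closed invariant subspaces such that $\sigma(S|_{W_\pm})\subset\C_\pm$, and
\emph{strictly dichotomous} if moreover the resolvent of $S|_{W_\pm}$ is bounded
on $\C_\mp$.

\begin{theo}[{\cite[\S\S4,5]{WW}, see also \cite[\S2]{W}}]\label{th:WW}
Let $S$ be bisectorial with $0\in\varrho(S)$. For small $h>0$ put
\[L_\pm=\frac{\pm1}{2\pi i}\int_{\pm h-i\infty}^{\pm h+i\infty}
\frac1\lambda(S-\lambda)^{-1}\,d\lambda,\qquad W_\pm=\ker L_\mp .\]
Then $L_+L_-=L_-L_+=0$ and $L_++L_-=S^{-1}$. The spaces $W_\pm$ are invariant
under $S$ and its resolvent, and $S|_{W_-}$, $-S|_{W_+}$ are sectorial and
boundedly invertible. The operators $P_\pm=SL_\pm$ are closed complementary
projections onto $W_\pm$ with domain $W_+\oplus W_-\supset\dom(S)$, and
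\begin{equation}\label{eq:pv}
  P_-w-P_+w=\frac1\pi\int_\R'(it-S)^{-1}w\,dt,\qquad w\in\dom(S).
\end{equation}
They belong to $L(W)$ if and only if $S$ is strictly dichotomous.
\end{theo}

For densely and continuously imbedded Hilbert spaces $W_1\subset W_0$ and
$0<\theta<1$ let $W_\theta=[W_0,W_1]_\theta=(W_0,W_1)_{\theta,2}$. Thus
$\|w\|_{W_\theta}^2$ is equivalent to
$\int_0^1\tau^{-2\theta-1}K(\tau,w)^2\,d\tau$, where
$K(\tau,w)=\inf_{w=w_0+w_1}(\|w_0\|_{W_0}+\tau\|w_1\|_{W_1})$; see \cite{BL}.
For a Hilbert space valued function $g$ on $i\R$ we set
\[\|g\|_{(\theta)}^2=\int_\R|1+it|^{2\theta-1}\|g(it)\|^2\,dt .\]
Note that $\int_\R\|g(it)\|\,\|f(it)\|\,dt\le\|g\|_{(1-\theta)}\|f\|_{(\theta)}$.
The following description of $W_\theta$ is standard.

\begin{lemma}\label{le:K}
Let $S$ be bisectorial on $W_0$, $0\in\varrho(S)$ and $W_1=\dom(S)$. Consider
$g(\lambda)=(\lambda-S)^{-1}w$ as a $W_1$-valued function. Then $\|g(it)\|$ is
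equivalent to $K(1/|t|,w)$, uniformly in $|t|\ge1$, and $\|g\|_{(\theta)}$ is
equivalent to $\|w\|_{W_\theta}$.
\end{lemma}
\begin{proof}
If $w=w_0+w_1$, then $\|g(it)\|\le c(\|w_0\|_{W_0}+|t|^{-1}\|w_1\|_{W_1})$.
The decomposition $w=-Sg(it)+itg(it)$ gives the converse bound. Now integrate;
the interval $|t|\le1$ contributes at most $c\|w\|_{W_0}^2$.
\end{proof}

The next two lemmas are also known, and we include short proofs. The first is of
the type studied in \cite{Al}. For a Banach space $Z$ let $\mathcal A(Z)$ consist
of the continuous functions $\CP\cup\{\infty\}\to Z$ that are holomorphic on
$\C_+$, with the supremum norm.

\begin{lemma}\label{le:allan}
Let $W,W'$ be Hilbert spaces and let $\Theta\in\mathcal A(L(W',W))$ be surjective
at each point of $\CP\cup\{\infty\}$. Then $\Theta\Phi=I$ for some
$\Phi\in\mathcal A(L(W,W'))$.
\end{lemma}
\begin{proof}
We pass to the closed unit disc, with variable $z$. The products $\Theta\Phi$
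form a right ideal $\mathcal I$ of the Banach algebra
$\mathcal A=\mathcal A(L(W))$. Let $|w|\le1$ and let $\Phi_w$ be a right inverse
of $\Theta(w)$. Since $I-\Theta\Phi_w$ vanishes at $w$ and polynomials are dense
in $\mathcal A$, there is a polynomial $p$ with $\|I-\Theta\Phi_w-(z-w)p\|<1$.
So $\Theta\Phi_w+(z-w)p$ is invertible and
$\mathcal A=\mathcal I+(z-w)\mathcal A$. For $|w|>1$ this equality is trivial.
Hence, if $M$ denotes multiplication by $z$ on
$\mathcal A/\overline{\mathcal I}$, then $M-w$ is onto for every $w\in\C$. On a
nonzero Banach space this fails at boundary points of $\sigma(M)$, because these
are approximate eigenvalues of the adjoint. Therefore $\mathcal I$ is dense, so it
contains an invertible element, and thus $I$.
\end{proof}

Let $a_1(Q)\ge a_2(Q)\ge\dots$ be the singular values of a compact operator $Q$
between Hilbert spaces. The \emph{Matsaev ideal} $\Som$ is defined by the norm
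$\|Q\|_\omega=\sum_n a_n(Q)/n$, and the operators of finite rank are dense in it.
We need Matsaev's theorem on triangular truncation \cite[Chapter~III]{GK} in the
following form.

\begin{lemma}\label{le:tri}
For $Q=\sum_k\langle\cdot,g_k\rangle h_k$ of finite rank on $L^2(\R_+;W)$ let
\[\tau_Q(\varphi,\psi)=\sum_k\iint_{t<t'}\langle\varphi(t),g_k(t)\rangle
\langle h_k(t'),\psi(t')\rangle\,dt\,dt' .\]
Then $|\tau_Q(\varphi,\psi)|\le c\|Q\|_\omega\|\varphi\|\|\psi\|$ with an
absolute constant $c$.
\end{lemma}
\begin{proof}
The form $\tau_Q$ depends only on $Q$, and linearly. By the Schmidt expansion
and summation by parts, it suffices to prove $\|\tau_Q\|\le c\log(2n)$ for
orthonormal systems $(g_k)$, $(h_k)$ of length $n$. We use the dyadic argument of
Rademacher and Menshov. The measure with density
$e^{-t}+\sum_k(\|g_k(t)\|^2+\|h_k(t)\|^2)$ has mass $2n+1$. Bisect $\R_+$
repeatedly into intervals of equal mass. Up to a null set, $\{t<t'\}$ is the
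disjoint union of the sets $I\times I'$, where $I$ and $I'$ are the left and right
halves produced by one bisection. In generation $j$ the Cauchy--Schwarz inequality
gives $\|1_{I'}Q1_I\|\le\min\{1,(2n+1)2^{-j}\}$. The intervals of one generation
are disjoint, so their total contribution obeys the same bound. Sum over $j$.
\end{proof}

\section{Two interpolation scales associated with the generator}\label{s:scale}

From now on $A$ generates an analytic semigroup on $H$. We fix $\mu\ge0$ such
that $A_\mu=A-\mu$ is sectorial and boundedly invertible. The spaces $H_a$ and
$H_a\ads$ carry the norms $\|(I+AA^*)^{a/2}x\|$ and $\|(I+A^*A)^{a/2}x\|$. The
inner product of $H$ extends to dualities between $H_a$ and $H_{-a}$ and between
$H_a\ads$ and $H_{-a}\ads$, all denoted by $(\cdot|\cdot)$. A star always refers
to these dualities.

We recall from \cite[\S3 and Corollary~5.2]{W} that for $0\le a\le1$ the operator
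$A_\mu$ extends to a sectorial, boundedly invertible operator on $H_{-a}$ with
domain $H_{1-a}\ads$, and that
\begin{equation}\label{eq:res}
  \|(\lambda-A_\mu)^{-1}\|_{H_{-a}\to H_b\ads}\le c(1+|\lambda|)^{a+b-1},
  \qquad\lambda\in\CP,\quad 0\le b\le1-a .
\end{equation}
For large $|\lambda|$ the same holds with $A$ in place of $A_\mu$. The
corresponding facts for $A^*$ are obtained by exchanging the two scales.

Suppose now that $r+s=1$, and put
\[E_0=H_{-r},\quad E_1=H_s\ads,\qquad F_0=H_{-s}\ads,\quad F_1=H_r .\]
Then $A$ acts on $E_0$ with domain $E_1$, $A^*$ acts on $F_0$ with domain $F_1$,
and $(Ax|y)=(x|A^*y)$ for $x\in E_1$, $y\in F_1$. By the duality theorem for
interpolation spaces, $(\cdot|\cdot)$ identifies $F_{1-\theta}$ with the dual of
$E_\theta$ for $0\le\theta\le1$.

\begin{lemma}\label{le:scale}
With equivalent norms,
\[E_\theta=\begin{cases}H_{\theta-r},&\theta<r,\\
H_{\theta-r}\ads,&\theta>r,\end{cases}\qquad
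F_\theta=\begin{cases}H_{\theta-s}\ads,&\theta<s,\\
H_{\theta-s},&\theta>s.\end{cases}\]
\end{lemma}
\begin{proof}
This is clear for $r\in\{0,1\}$. Otherwise, Lemma~\ref{le:K} and \eqref{eq:res}
show for $t\ge1$ that $K(1/t,x)\le ct^{-r}\|x\|$ if $x\in H$, and
\[\|x\|\le ct^{r-1}\|(it-A_\mu)x\|_{E_0}
\le ct^r\bigl(\|x\|_{E_0}+t^{-1}\|x\|_{E_1}\bigr)\quad\text{if }x\in E_1.\]
Thus $H$ is of class $r$ between $E_0$ and $E_1$. Apply the reiteration theorem
\cite[Theorem~3.5.3]{BL} to the couples $(E_0,H)$ and $(H,E_1)$. The spaces
$F_\theta$ are treated in the same way.
\end{proof}

\begin{remark}\label{re:hinf}
Suppose that $-A_\mu$ has a bounded $H^\infty$-calculus on $H$, as is the case if
it is normal or accretive. Then all the above spaces are fractional power spaces
of $-A_\mu$ or $-A_\mu^*$, see \cite[\S6.6]{Ha}, and hence also $E_r=F_s=H$.
We do not assume this unless it is stated.
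\end{remark}

\section{The Hamiltonian}\label{s:ham}

Let $r,s\ge0$, $r+s\le1$, $B\in L(U,H_{-r})$ and $C\in L(H_s\ads,Y)$. As in
\cite{W}, $T_0$ acts on $V_0=H_{-r}\times H_{-s}\ads$ with domain
$H_{1-r}\ads\times H_{1-s}$, and $T$ is its part in $V=H\times H$.

\begin{remark}\label{re:dual}
The map $(x,y)\mapsto(y,-x)$ transforms $-T_0$ into the Hamiltonian of the dual
system $(A^*,C^*,B^*)$. It exchanges $r$ with $s$, the two half-planes, and the
two families of conditions \eqref{S} and \eqref{D}.
\end{remark}

The exponents $r$ and $s$ may be enlarged without changing the system.

\begin{lemma}\label{le:indep}
Condition \eqref{S} is unchanged if $r$ is replaced by $r'\in[r,1]$.
\end{lemma}
\begin{proof}
Assume it for $r$, and let $x\in H_{-r'}$, $\xi=(\mu-A)^{-1}x$. Then
$x=(\lambda-A)\xi+(\mu-\lambda)\xi$, and the last term lies in $H_{-r}$. This
gives the condition for $r'$. Conversely, let $x\in H_{-r}$ and
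$x=(\lambda-A)\xi+Bu$ with $\xi\in H_{1-r'}\ads$. Then
$(\mu-A)\xi\in H_{-r}$, so $\xi\in H_{1-r}\ads$.
\end{proof}

For the rest of this section let $r+s=1$ and $V_\theta=E_\theta\times F_\theta$,
so that $\dom(T_0)=V_1$. The form
\[[(x,y)\,|\,(x',y')]=i(x|y')-i(y|x')\]
puts $V_\theta$ and $V_{1-\theta}$ in duality, and a direct computation
\cite[Lemma~4.4]{W} gives
\begin{equation}\label{eq:skew}
  [T_0v|w]=-[v|T_0w],\qquad v,w\in V_1 .
\end{equation}
The equation $(\lambda-T_0)(\xi,\eta)=(x,y)$ reads
\begin{equation}\label{eq:sys}
  (\lambda-A)\xi+BB^*\eta=x,\qquad C^*C\xi+(\lambda+A^*)\eta=y .
\end{equation}

\begin{lemma}\label{le:energy}
Let $\lambda\in i\R$, let $(\xi,\eta)\in V_1$ satisfy \eqref{eq:sys}, and put
$f=(C\xi,-B^*\eta)\in Y\times U$. For all $\zeta\in E_1$ and $u\in U$,
\begin{equation}\label{eq:energy}
  \bigl((C\zeta,u)\,\big|\,f\bigr)
  =(\zeta|y)+\bigl((\lambda-A)\zeta-Bu\,\big|\,\eta\bigr).
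\end{equation}
In particular $\|f\|^2=(\xi|y)+(x|\eta)$.
\end{lemma}
\begin{proof}
Since $\bar\lambda=-\lambda$, the second equation in \eqref{eq:sys} yields
$(\zeta|y)=(C\zeta|C\xi)-((\lambda-A)\zeta|\eta)$. This is \eqref{eq:energy}.
For the last claim take $\zeta=\xi$, $u=-B^*\eta$.
\end{proof}

\section{Bisectoriality and dichotomy}\label{s:bisec}

In the critical case the off-diagonal part of $T_0$ is not a small perturbation,
even for large $|\lambda|$. We use its sign instead.

\begin{theo}\label{th:bisec}
Let $r+s\le1$. A point $\lambda\in i\R$ belongs to $\varrho(T_0)$ if and only if
\eqref{S} and \eqref{D} hold. If $i\R\subset\varrho(T_0)$, then $T_0$ is
bisectorial.
\end{theo}
\begin{proof}
Necessity follows from the surjectivity of the two rows of $\lambda-T_0$. For
sufficiency let first $r+s=1$. By duality, \eqref{S} and \eqref{D} mean that
\begin{equation}\label{eq:haut}
\begin{aligned}
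  \|\eta\|_{F_1}&\le c\bigl(\|(\lambda+A^*)\eta\|_{F_0}+\|B^*\eta\|\bigr),\\
  \|\xi\|_{E_1}&\le c\bigl(\|(\lambda-A)\xi\|_{E_0}+\|C\xi\|\bigr).
\end{aligned}
\end{equation}
Let $w=(\xi,\eta)\in V_1$ and $v=(\lambda-T_0)w$. From \eqref{eq:sys},
\eqref{eq:haut} and Lemma~\ref{le:energy} we get
\[\|w\|_{V_1}\le c(\|v\|_{V_0}+\|f\|)
\le c\bigl(\|v\|_{V_0}+\|v\|_{V_0}^{1/2}\|w\|_{V_1}^{1/2}\bigr).\]
Hence $\|w\|_{V_1}\le c\|v\|_{V_0}$, where $c$ depends only on $\|B\|$, $\|C\|$
and the constant in \eqref{eq:haut}. So $\lambda-T_0$ is injective with closed
range. By \eqref{eq:skew}, a vector of $V_1$ that is $[\cdot|\cdot]$-orthogonal to
the range lies in the kernel. Thus $\lambda\in\varrho(T_0)$. By \eqref{eq:res},
the constant in \eqref{eq:haut} is uniform for large $|\lambda|$. Therefore
$\lambda(\lambda-T_0)^{-1}=I+T_0(\lambda-T_0)^{-1}$ is uniformly bounded on $V_0$
for these $\lambda$, which proves the second assertion.

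If $r+s<1$, let $\hat T_0$ on $\hat V_0$ be the Hamiltonian for the exponents
$1-s$ and $s$. Then $\dom(\hat T_0)\subset V_0\subset\hat V_0$, and $T_0$ is the
part of $\hat T_0$ in $V_0$. Hence $\varrho(\hat T_0)\subset\varrho(T_0)$, the
resolvents of $T_0$ being restrictions, and sufficiency follows from
Lemma~\ref{le:indep}. Bisectoriality for $r+s<1$ is \cite[Remark~5.6]{W}.
\end{proof}

\emph{For the remainder of the article we assume $i\R\subset\varrho(T_0)$.}
Let $L_{0\pm}$, $V_{0\pm}$ and $P_{0\pm}$ be associated with $T_0$ by
Theorem~\ref{th:WW}, and put $V_\pm=V_{0\pm}\cap V$.

\begin{remark}\label{re:red}
If $r+s<1$, the last proof shows that $i\R\subset\varrho(\hat T_0)$ as well, and
that $L_{0\pm}$ is the restriction of $\hat L_{0\pm}$. Consequently
$V_{0\pm}=\hat V_{0\pm}\cap V_0$, and both Hamiltonians have the same spaces
$V_\pm$.
\end{remark}

In the rest of this section $r+s=1$. Let $T_\theta$ be the part of $T_0$ in
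$V_\theta$, and let $V_{\theta\pm}=V_{0\pm}\cap V_\theta$.

\begin{theo}\label{th:dich}
For $0<\theta<1$ the operator $T_\theta$ is bisectorial and strictly dichotomous,
with $V_\theta=V_{\theta+}\oplus V_{\theta-}$.
\end{theo}
\begin{proof}
The resolvent $G(t)=(it-T_0)^{-1}$ is $O((1+|t|)^{-1})$ in $L(V_0)$ and in
$L(V_1)$, hence in $L(V_\theta)$. So $T_\theta$ is bisectorial and boundedly
invertible, and its subspaces from Theorem~\ref{th:WW} are $V_{\theta\pm}$. We have
$G(t)+G(-t)=-2G(t)T_0G(-t)$. For $v,w\in V_1$, \eqref{eq:pv} and \eqref{eq:skew}
therefore give
\[[P_{0-}v-P_{0+}v\,|\,w]=\frac2\pi\int_0^\infty[T_0G(-t)v\,|\,G(t)w]\,dt .\]
By Lemma~\ref{le:K} the modulus of this is at most
$c\|v\|_{V_\theta}\|w\|_{V_{1-\theta}}$. Since $P_{0-}v+P_{0+}v=v$, we obtain
$\|P_{0\pm}v\|_{V_\theta}\le c\|v\|_{V_\theta}$ for $v\in V_1$. As $V_1$ is dense
in $V_\theta$ and $P_{0\pm}$ are closed, they restrict to bounded operators on
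all of $V_\theta$.
\end{proof}

Given $v=(x,y)\in V_0$, we write from now on
\begin{equation}\label{eq:xieta}
  (\xi(\lambda),\eta(\lambda))=(\lambda-T_0)^{-1}v,\qquad
  f(\lambda)=(C\xi(\lambda),-B^*\eta(\lambda)),\qquad\lambda\in i\R .
\end{equation}

\begin{lemma}\label{le:orth}
\begin{enumerate}
\item $V_{1\pm}$ is dense in $V_{\theta\pm}$ for $0\le\theta<1$.
\item A vector $w\in V_0$ lies in $V_{0\pm}$ if and only if $[v|w]=0$ for all
  $v\in V_{1\pm}$.
\item If $(x,y)\in V_{0\pm}$, then $(\xi|y)=(\eta|x)$ and
  $2\Real(\xi|y)=\|f\|^2$ on $i\R$.
\item If $(x,y)\in V_{1\pm}$, then $\mp2\pi(x|y)=\int_\R\|f(it)\|^2\,dt$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $v\in V_{\theta\pm}$ the vectors $it(it-T_0)^{-1}v\in V_{1\pm}$ converge to
$v$ in $V_\theta$ as $t\to\infty$.

(b) As in \cite[Lemma~6.1]{W}, inserting \eqref{eq:skew} into the integrals
defining $L_{0\pm}$ gives $[L_{0\pm}v|w]=-[v|L_{0\mp}w]$ for $v\in V_1$,
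$w\in V_0$; these integrals converge in $L(V_0)$ and in $L(V_1)$. If $w$ is
orthogonal to $V_{1\pm}\supset L_{0\pm}V_1$, it follows that $L_{0\mp}w=0$.
Conversely, if $w\in V_{0\pm}$, then $[T_0^{-1}v|w]=[L_{0\pm}v|w]=0$ for
$v\in V_{1\pm}$. By (a), $[T_0^{-1}v|w]=0$ for all $v\in V_{0\pm}$, and
$T_0^{-1}V_{0\pm}=V_{1\pm}$.

(c) Since $(\xi,\eta)\in V_{1\pm}$, the first identity follows from (b), and then
the second from Lemma~\ref{le:energy}.

(d) Integrate $\|f\|^2=(\xi|y)+(x|\eta)$ and use \eqref{eq:pv}.
\end{proof}

\section{Graph subspaces and their angular operators}\label{s:ang}

Until Corollary~\ref{co:sub} we assume $r+s=1$. Approximate controllability
leads to graph subspaces just as in \cite[Proposition~6.3]{W}.

\begin{prop}\label{pr:graph}
If $\bigcap_{\lambda\in i\R\cap\varrho(A^*)}\ker B^*(A^*-\lambda)^{-1}=\{0\}$ on
$F_0$, then $V_{0\pm}$ are the graphs of closed operators $X_{0\pm}$ from $E_0$ to
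$F_0$.
\end{prop}
\begin{proof}
For $(0,y)\in V_{0\pm}$, Lemma~\ref{le:orth}(c) gives $f=0$. By \eqref{eq:sys},
$B^*(\lambda+A^*)^{-1}y=B^*\eta(\lambda)=0$ whenever
$-\lambda\in i\R\cap\varrho(A^*)$. Hence $y=0$.
\end{proof}

We turn to boundedness, and say that \emph{condition} (S) holds if \eqref{S} is
satisfied for all $\lambda\in\CP$. The first step is to construct, in the frequency
domain, some stable trajectory for each initial value.

\begin{lemma}\label{le:traj}
Assume {\rm(S)}. For each $x\in E_1$ there are $\xi_x\in\mathcal A(E_1)$ and
$u_x\in\mathcal A(U)$, both of order $O(|\lambda|^{-1})$ at infinity, such that
\[(\lambda-A)\xi_x(\lambda)-Bu_x(\lambda)=x,\qquad\lambda\in\CP,\]
and such that $g_x=(C\xi_x,u_x)$ satisfies
$\|g_x\|_{(\theta)}\le c_\theta\|x\|_{E_\theta}$ for all $0<\theta<1$.
\end{lemma}
\begin{proof}
Let $R(\lambda)=(\lambda-A_\mu)^{-1}$, and define
$\Theta(\lambda):E_0\times U\to E_0$ by
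\[\Theta(\lambda)(z,u)=(\lambda-A)R(\lambda)z-\frac{Bu}{1+\lambda}
=z-\mu R(\lambda)z-\frac{Bu}{1+\lambda}.\]
This function is norm continuous at infinity, with $\Theta(\infty)(z,u)=z$. It is
surjective on $\CP$ by (S), because $R(\lambda)E_0=E_1$. Let
$\Phi=(\Phi_1,\Phi_2)$ be the right inverse from Lemma~\ref{le:allan}, and put
$\xi_x=R\Phi_1x$, $u_x=(1+\lambda)^{-1}\Phi_2x$. These functions solve the
equation. Moreover $\Phi_1x-x=\mu R\Phi_1x+Bu_x$, and $R$ is bounded in
$L(E_0,E_1)$, so
\[\|u_x(\lambda)\|+\|\xi_x(\lambda)-R(\lambda)x\|_{E_1}
\le\frac{c\|x\|_{E_0}}{1+|\lambda|}.\]
The right-hand side has finite $\|\cdot\|_{(\theta)}$-norm since $\theta<1$. The
remaining term $R(\lambda)x$ is $O(|\lambda|^{-1})$ in $E_1$, and its
$\|\cdot\|_{(\theta)}$-norm is controlled by Lemma~\ref{le:K}.
\end{proof}

The second step shows that the trajectory selected by the Hamiltonian is, up to
the factor $1/\sin\pi\theta$, no larger than this one in \emph{each} of the
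weighted norms.

\begin{lemma}\label{le:key}
Assume {\rm(S)} and let $0<\theta<1$. Then
$\|y\|_{F_\theta}\le c_\theta\|x\|_{E_\theta}$ for all $(x,y)\in V_{\theta-}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:orth}(a) we may take $v=(x,y)\in V_{1-}$. The operator
$T_0|_{V_{0-}}$ is sectorial and boundedly invertible, and $v$ is in its domain.
Hence the function $(\xi,\eta)$ from \eqref{eq:xieta} extends to an element of
$\mathcal A(V_1)$ of order $O(|\lambda|^{-1})$. In particular
$\|f\|_{(\theta)}<\infty$.

Put $\zeta=\xi-\xi_x$ and $u=-B^*\eta-u_x$. Then $\lambda\zeta=A\zeta+Bu$ on $\CP$,
so $\|\zeta(\lambda)\|_{E_0}=O(|\lambda|^{-2})$. Identity \eqref{eq:energy} becomes
\[(f-g_x|f)=(\zeta|y)\quad\text{on }i\R .\]
As $y\in F_1$, the function $(1+\lambda)^{2\theta-1}(\zeta(\lambda)|y)$ is
continuous on $\CP$, holomorphic on $\C_+$ and of order $|\lambda|^{2\theta-3}$.
Since $2\theta-3<-1$, its integral over $i\R$ vanishes by Cauchy's theorem:
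\[\int_\R(1+it)^{2\theta-1}\|f(it)\|^2\,dt
=\int_\R(1+it)^{2\theta-1}(g_x(it)|f(it))\,dt .\]
The argument of $(1+it)^{2\theta-1}$ is at most $|2\theta-1|\frac\pi2$ in modulus,
and $\cos\bigl((2\theta-1)\frac\pi2\bigr)=\sin\pi\theta$. Taking real parts, we find
\begin{equation}\label{eq:quasi}
  \sin(\pi\theta)\,\|f\|_{(\theta)}\le\|g_x\|_{(\theta)} .
\end{equation}

Now let $z\in E_1$. Applying \eqref{eq:energy} to $(\xi_z,u_z)$ gives
$(g_z|f)=(\xi_z|y)+(z|\eta)$ on $i\R$. We have $\int_\R'\eta(it)\,dt=\pi y$ in
$F_0$ by \eqref{eq:pv}. Also $\xi_z(\lambda)=z/\lambda+O(|\lambda|^{-2})$ in $E_0$,
so $\int_\R'\xi_z(it)\,dt=\pi z$ in $E_0$ by Cauchy's theorem. Thus
\[2\pi|(z|y)|=\Bigl|\int_\R(g_z(it)|f(it))\,dt\Bigr|
\le\|g_z\|_{(1-\theta)}\|f\|_{(\theta)}
\le c_\theta\|z\|_{E_{1-\theta}}\|x\|_{E_\theta}\]
by \eqref{eq:quasi} and Lemma~\ref{le:traj}. The claim follows because $E_1$ is
dense in $E_{1-\theta}$, whose dual is $F_\theta$.
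\end{proof}

\begin{theo}\label{th:main}
Let $r+s=1$ and $i\R\subset\varrho(T_0)$. The following are equivalent:
\begin{enumerate}
\item \eqref{S} holds for all $\lambda\in\CP$;
\item $V_{0-}$ is the graph of a closed operator $X_{0-}$ from $E_0$ to $F_0$ that
  restricts to an element of $L(E_\theta,F_\theta)$ for every $0<\theta<1$;
\item $E_1\subset\pr V_{0-}$.
\end{enumerate}
\end{theo}
\begin{proof}
(a)$\Rightarrow$(b). By Lemma~\ref{le:key}, $V_{\theta-}$ is the graph of a bounded
operator defined on the closed subspace $\pr V_{\theta-}$ of $E_\theta$. Suppose
that $y'\in F_{1-\theta}$ annihilates this subspace. Then $[v|(0,y')]=0$ for all
$v\in V_{1-}$, so $(0,y')\in V_{0-}\cap V_{1-\theta}$ by Lemma~\ref{le:orth}(b).
Lemma~\ref{le:key} with exponent $1-\theta$ gives $y'=0$. Hence
$\pr V_{\theta-}=E_\theta$.

It remains to see that the closed subspace $V_{0-}$ is a graph. If
$(0,y)\in V_{0-}$, then $f=0$ by Lemma~\ref{le:orth}(c), so
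$(\lambda-A)\xi(\lambda)=0$. For large $\lambda\in i\R$ this gives
$\xi(\lambda)=0$. Then $\eta(\lambda)=0$ by Lemma~\ref{le:key}, and so $y=0$.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $\lambda\in\CP$ and $x\in E_1$, and choose $y$ with
$(x,y)\in V_{0-}$. Since $\lambda\in\varrho(T_0|_{V_{0-}})$, the system
\eqref{eq:sys} is solvable. Hence $E_1\subset(\lambda-A)E_1+BU$. This suffices,
because $E_0=(\mu-A)E_1\subset(\lambda-A)E_1+E_1$.
\end{proof}

\begin{coroll}\label{co:sub}
Let $r+s<1$. Then $V_{0-}$ is the graph of an operator
$X_{0-}\in L(H_{-r},H_{-s}\ads)$ if and only if {\rm(S)} holds. In this case
$X_{0-}$ maps $H_s\ads$ boundedly into $H_r$.
\end{coroll}
\begin{proof}
Apply Theorem~\ref{th:main} to $\hat T_0$, using Lemma~\ref{le:indep} and
Remark~\ref{re:red}. If $X_{0-}$ is everywhere defined, then (c) holds. For the
converse and the last claim use (b): by Lemma~\ref{le:scale}, the scales of
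$\hat T_0$ satisfy $H_{-r}\subset E_\theta$ for $0<\theta<1-r-s$ and
$F_\theta\subset H_r$ for $r+s<\theta<1$.
\end{proof}

\begin{remark}
By Remark~\ref{re:dual}, both results have dual versions. Condition \eqref{D} on
$\CP$ characterises when $V_{0+}$ consists of the vectors $(Y_{0+}y,y)$ with an
operator $Y_{0+}$ that is bounded from $F_\theta$ to $E_\theta$, respectively
from $H_{-s}\ads$ to $H_{-r}$.

The hypotheses of \cite[Theorems~6.8 and~6.9]{W} imply both Hautus conditions on
$\CP$. This is obvious if $\sigma(A)\subset\C_-$. If $A$ has a compact resolvent,
then $\lambda-A$ is Fredholm, so \eqref{S} reduces to
$\ker(\bar\lambda-A^*)\cap\ker B^*=\{0\}$. That follows from approximate
controllability, and the argument for \eqref{D} is dual.
\end{remark}

\section{Selfadjointness of the angular operators}\label{s:sa}

Here $r+s\le1$ is arbitrary and (S) is not assumed. A subspace of $V=H\times H$
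is a selfadjoint relation precisely if it equals its orthogonal complement in $V$
with respect to $[\cdot|\cdot]$, which we denote by $^{[\perp]}$. The resolvent of
$T$ need not decay like $1/|\lambda|$. The point of the next proof is that one of
its two rows always does, and that this is enough.

\begin{theo}\label{th:sa}
$V_-$ is a nonnegative and $V_+$ a nonpositive selfadjoint relation in $H$. In
particular, if $V_{0\pm}$ is the graph of an operator $X_{0\pm}$, then its part
$X_\pm$ in $H$ is selfadjoint, and $\mp X_\pm\ge0$.
\end{theo}
\begin{proof}
By Remarks~\ref{re:red} and~\ref{re:dual} we may assume $r+s=1$ and $r\le s$. Let
$v=(x,y)\in V_\pm$ and $t\to\pm\infty$. Lemma~\ref{le:K} for $A_\mu$ and $A_\mu^*$,
together with \eqref{eq:res}, gives $K(1/|t|,x)=O(|t|^{-r})$ for the couple
$(E_0,E_1)$ and $K(1/|t|,y)=O(|t|^{-s})$ for the couple $(F_0,F_1)$.
Lemma~\ref{le:K} for $T_0$ then yields $\|\eta(it)\|_{F_1}=O(|t|^{-r})$. From
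\[\xi(it)=(it-A)^{-1}x-(it-A)^{-1}BB^*\eta(it)\]
and \eqref{eq:res} we conclude that
\[\|\xi(it)\|_H=O(|t|^{-1})+O(|t|^{r-1}|t|^{-r})=O(|t|^{-1}).\]
So $it\,\xi(it)$ is bounded in $H$. It converges to $x$ in $E_0$, hence weakly in
$H$, and therefore $it\,(\xi(it)|y)\to(x|y)$. By Lemma~\ref{le:orth}(c), the
imaginary part of $it\,(\xi(it)|y)$ equals $\frac t2\|f(it)\|^2$. Its limit is thus
both nonnegative and nonpositive, and $(x|y)$ is real.

By polarisation $V_\pm\subset V_\pm^{[\perp]}$. With Lemma~\ref{le:orth}(b) we get
\[V_\pm\subset V_\pm^{[\perp]}\subset V_{1\pm}^{[\perp]}=V_\pm .\]
So $V_\pm$ is selfadjoint, and $V_\pm=V_{1\pm}^{[\perp][\perp]}$ is the closure of
$V_{1\pm}$ in $V$. The signs now follow from Lemma~\ref{le:orth}(d).
\end{proof}

\begin{coroll}
\begin{enumerate}
\item If {\rm(S)} holds and $s<\frac12$, then $X_-\in L(H)$.
\item If $\max\{r,s\}\le\frac12$ and $-A_\mu$ has a bounded $H^\infty$-calculus on
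  $H$, then $T$ is strictly dichotomous, and {\rm(S)} implies $X_-\in L(H)$.
\end{enumerate}
\end{coroll}
\begin{proof}
In (a) enlarge $r$ to $1-s$; then $H\subset E_{1/2}$ and $F_{1/2}\subset H$. In (b)
enlarge both exponents to $\frac12$; then $V=V_{1/2}$ by Remark~\ref{re:hinf}. As in
Remark~\ref{re:red}, this does not change $T$ or $V_\pm$. Apply
Theorems~\ref{th:dich} and~\ref{th:main}.
\end{proof}

\section{The endpoints of the scale}\label{s:end}

Let $r+s=1$. We denote by $\mathcal X$ the Banach space of all operators in
$L(E_0,F_0)$ that map $E_1$ boundedly into $F_1$, equipped with the larger of the
two norms.

\begin{lemma}\label{le:lyap}
Let $r,s>0$. There is a bounded linear map $\Gamma:\Som(E_1,F_0)\to\mathcal X$
such that $X=\Gamma Q$ satisfies $A_\mu^*X+XA_\mu=-Q$ on $E_1$.
\end{lemma}
\begin{proof}
We write $\langle\cdot,\cdot\rangle$ and $^\dagger$ for the inner product of $E_0$
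and for Hilbert space adjoints. By Dore's theorem \cite{Do}, an invertible
sectorial operator has a bounded $H^\infty$-calculus on the real interpolation
spaces between the underlying space and its domain. This applies to $-A_\mu$ on
$E_0=(H_{-1},H)_{1-r,2}$. By McIntosh's theorem \cite{Mc}, a bounded calculus on a
Hilbert space implies square function estimates for the operator and its adjoint.
So, with $\phi(t)=(-A_\mu)^{1/2}e^{tA_\mu/2}$, the maps $\Phi x=\phi(\cdot)x$ and
$\Psi x=\phi(\cdot)^\dagger x$ are bounded from $E_0$ to $L^2(\R_+;E_0)$.

Let $Q$ have finite rank, and put
\[\gamma(x,x')=\int_0^\infty(Qe^{tA_\mu}x\,|\,e^{tA_\mu}x')\,dt,
\qquad x,x'\in E_1 .\]
Define $M\in L(E_0)$ by $\langle Mx,x'\rangle=(QA_\mu^{-1}x|A_\mu^{-1}x')$. Then
$\|M\|_\omega\le c\|Q\|_\omega$. Since $A_\mu e^{tA_\mu}=-\phi(t)^2$ and
$e^{tA_\mu}=\int_t^\infty\phi(t')^2\,dt'$, we have
\[\gamma(x,A_\mu^{-1}x')
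=-\iint_{t<t'}\langle M\phi(t)^2x,\phi(t')^2x'\rangle\,dt\,dt'
=-\tau_{\Psi M\Psi^\dagger}(\Phi x,\Phi x').\]
Lemma~\ref{le:tri} and the density of $A_\mu^{-1}E_1$ in $E_1$ give
$|\gamma(x,x')|\le c\|Q\|_\omega\|x\|_{E_0}\|x'\|_{E_1}$. Replacing $Q$ by $Q^*$
gives the same bound with $x$ and $x'$ exchanged. Hence $(Xx|x')=\gamma(x,x')$
defines $X=\Gamma Q\in\mathcal X$ with $\|X\|_{\mathcal X}\le c\|Q\|_\omega$.

For $x,x'\in A_\mu^{-1}E_1$, the fundamental theorem of calculus yields
$\gamma(A_\mu x,x')+\gamma(x,A_\mu x')=-(Qx|x')$. By continuity this is the asserted
equation on $E_1$. Finally, extend $\Gamma$ to $\Som$ by density.
\end{proof}

\begin{theo}\label{th:end}
Let $r+s=1$, $r,s>0$ and $i\R\subset\varrho(T_0)$. Suppose that $B:U\to H_{-r}$ and
$C:H_s\ads\to Y$ are compact and satisfy \eqref{eq:mats}. Then $T_0$ is strictly
dichotomous. If {\rm(S)} holds, then $X_{0-}\in L(H_{-r},H_{-s}\ads)$, and $X_{0-}$
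maps $H_s\ads$ boundedly into $H_r$.
\end{theo}
\begin{proof}
We have $BB^*\in\Som(F_1,E_0)$ and $C^*C\in\Som(E_1,F_0)$. In the first space, the
finite sums of operators $(\cdot|e)e'$ with $e\in E_1$, $e'\in E_0$ are dense, and
these belong to $L(F_0,E_0)$. The second space is analogous. For any $\delta>0$ we
can therefore write
\[T_0=T'+R,\qquad T'=\pmat{A_\mu&-Q_1\\-Q_2&-A_\mu^*},\qquad
\|Q_j\|_\omega\le\delta,\quad R\in L(V_0).\]

For small $\delta$, the map $X\mapsto\Gamma(Q_2-XQ_1X)$ is a contraction of the
closed unit ball of $\mathcal X$. Its fixed point has norm $O(\delta)$ and satisfies
\[A_\mu^*X+XA_\mu-XQ_1X+Q_2=0\quad\text{on }E_1 .\]
In the same way, Lemma~\ref{le:lyap} for $A^*$ provides
$Z\in L(F_0,E_0)\cap L(F_1,E_1)$ of norm $O(\delta)$ with
$A_\mu Z+ZA_\mu^*+ZQ_2Z-Q_1=0$ on $F_1$. For small $\delta$, the operator
$G=\smat{I&Z\\X&I}$ is an automorphism of both $V_0$ and $V_1$, and the two equations
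say that
\[T'=G\,\diag\bigl(A_\mu-Q_1X,\ -(A_\mu^*+Q_2Z)\bigr)\,G^{-1}.\]
By \eqref{eq:res} and a Neumann series, $A_\mu-Q_1X$ and $A_\mu^*+Q_2Z$ are sectorial
and boundedly invertible if $\delta$ is small. So $T'$ is bisectorial and boundedly
invertible, and its projection from Theorem~\ref{th:WW} is
$P'_-=G\diag(I,0)G^{-1}$. We fix $\delta$ so small that also
$\|P'_--\diag(I,0)\|_{L(V_0)}\le\frac12$.

By interpolation, $(it-T_0)^{-1}=O(|t|^{-1/2})$ in $L(V_0,V_{1/2})$. Hence
\[(it-T_0)^{-1}-(it-T')^{-1}=(it-T_0)^{-1}R(it-T')^{-1}=O(|t|^{-3/2})\]
in $L(V_0,V_{1/2})$. Now \eqref{eq:pv} shows that $P_{0-}=P'_-+N$ on $V_1$ with some
$N\in L(V_0,V_{1/2})$. As $P_{0-}$ is closed, this holds on all of $V_0$, and $T_0$
is strictly dichotomous.

Assume (S) and let $x\in E_0$. By the choice of $\delta$, there is $x'\in E_0$ with
$\pr P'_-(x',0)=x$. Then
\[x=\pr P_{0-}(x',0)-\pr N(x',0)\in\dom(X_{0-})+E_{1/2}=\dom(X_{0-})\]
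by Theorem~\ref{th:main}. So $X_{0-}\in L(E_0,F_0)$ by the closed graph theorem.
Its adjoint belongs to $L(E_1,F_1)$. For $x\in E_1$ the vector $(x,X_{0-}^*x)$ is
$[\cdot|\cdot]$-orthogonal to $V_{0-}$, so it lies in $V_{0-}$ by
Lemma~\ref{le:orth}(b). Thus $X_{0-}=X_{0-}^*$ on $E_1$.
\end{proof}

Condition \eqref{eq:mats} cannot be relaxed for $C$, nor, by
Remark~\ref{re:dual}, for $B$.

\begin{prop}\label{pr:sharp}
Let $r+s=1$, and let $\alpha_n\downarrow0$ with $\sum\alpha_n^2/n=\infty$. There is a
system with $B=0$, $a_n(C)=\alpha_n$ and a selfadjoint $A\le-1$ with compact
resolvent, such that $T_0$ is not dichotomous and $X_{0-}$ is unbounded from $E_0$ to
$F_0$.
\end{prop}
\begin{proof}
We take an orthogonal sum of finite-dimensional systems with $Y=H$. Suppose that the
blocks before the $m$-th have used $\alpha_1,\dots,\alpha_p$. For integers $N<M$ and
$q\ge m+1$, define on $\C^M$
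\[A=-\diag(q^j)_{j=1}^M,\qquad
W=\sum_{n=1}^N\alpha_{p+n}^2(\cdot|e_n)e_n,\qquad C=W^{1/2}\Lambda^s,\]
where $\Lambda=(I+A^2)^{1/2}$ and $e_n=M^{-1/2}(e^{2\pi inj/M})_{j=1}^M$. As an
operator on $E_1$, $C$ has the nonzero singular values
$\alpha_{p+1},\dots,\alpha_{p+N}$. The eigenvectors of the Hamiltonian with positive
eigenvalues span $\{0\}\times\C^M$. Those with negative eigenvalues span the graph of
the solution $X$ of $AX+XA=-C^*C$.

The norm of $X:E_0\to F_0$ is that of the matrix $\Lambda^{-s}X\Lambda^r$, whose
entries are
\[\frac{(1+q^{2k})^{1/2}}{q^j+q^k}\,W_{jk}.\]
As $q\to\infty$, the first factor tends to $1$, $\frac12$ or $0$ according as $j<k$,
$j=k$ or $j>k$. Hence
\begin{align*}
\lim_{M\to\infty}\lim_{q\to\infty}(\Lambda^{-s}X\Lambda^re_0|e_0)
&=\sum_{n=1}^N\alpha_{p+n}^2\iint_{0<t<t'<1}e^{2\pi in(t-t')}\,dt\,dt'\\
&=\frac1{2\pi i}\sum_{n=1}^N\frac{\alpha_{p+n}^2}{n}.
\end{align*}
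The last sum diverges as $N\to\infty$. So we can choose $N$, then $M$, then $q$ such
that $\|X\|_{E_0\to F_0}\ge m$.

For the orthogonal sum, $X_{0-}$ is thus unbounded. A dichotomous operator is block
diagonal with respect to its decomposition \cite[Lemma~2.4]{TW}, so each eigenvector
lies in the subspace belonging to its half-plane. If $T_0$ were dichotomous, a bounded
projection would therefore map $(x,0)$ to $(x,Xx)$ in every block, which is
impossible.
\end{proof}

\section{The Riccati equation and the closed loop}\label{s:ricc}

\begin{theo}\label{th:ricc}
Let $r+s=1$. Assume \eqref{S} for $\lambda\in\CP$ and \eqref{D} for $\lambda\in i\R$.
Put $X=X_{0-}$ and $D=\{x\in E_1\mid Xx\in F_1\}$, and let $A_X=A-BB^*X$ with
domain $D$.
\begin{enumerate}
\item $D$ is dense in $E_\theta$ for $0\le\theta<1$, $A_XD\subset\dom(X)$, and
  \[A^*Xx+X(A-BB^*X)x+C^*Cx=0,\qquad x\in D .\]
\item For $0<\theta<1$ the part of $A_X$ in $E_\theta$ generates an exponentially
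  stable analytic semigroup.
\item If $r,s>0$ and \eqref{eq:mats} holds, then $D=H_{1-r}\ads$, equation
  \eqref{eq:are} holds on $H_{1-r}\ads$, and {\rm(b)} is also true for $\theta=0$.
\end{enumerate}
\end{theo}
\begin{proof}
By Theorems~\ref{th:bisec} and~\ref{th:main}, the map $\varphi x=(x,Xx)$ is an
isomorphism of $E_\theta$ onto $V_{\theta-}$ for $0<\theta<1$, and
$\varphi D=V_{1-}$. So $D$ is dense by Lemma~\ref{le:orth}(a). For $x\in D$ the vector
\[T_0\varphi x=(A_Xx,\,-C^*Cx-A^*Xx)\]
lies in $V_{0-}$, the graph of $X$. This proves (a). It lies in $V_\theta$ exactly if
$A_Xx\in E_\theta$. The part of $A_X$ in $E_\theta$ is therefore
$\varphi^{-1}(T_\theta|_{V_{\theta-}})\varphi$, which is sectorial and boundedly
invertible by Theorems~\ref{th:dich} and~\ref{th:WW}. In case (c),
Theorem~\ref{th:end} gives $D=E_1$ and shows that $\varphi:E_0\to V_{0-}$ is an
isomorphism as well.
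\end{proof}

If $r,s>0$ and we are in the situation of Remark~\ref{re:hinf}, then (b) includes the
state space $H=E_r$. Below the critical line no functional calculus is needed for
this. The usual perturbation argument improves the almost sectoriality obtained in
\cite[Remark~8.4]{W} to sectoriality.

\begin{coroll}
Let $r+s<1$. Assume \eqref{S} for $\lambda\in\CP$ and \eqref{D} for $\lambda\in i\R$.
Then $X_{0-}$ solves \eqref{eq:are} on $H_{1-r}\ads$, and $A-BB^*X_{0-}$ generates
exponentially stable analytic semigroups on $H_{-r}$ and on $H$.
\end{coroll}
\begin{proof}
By Corollary~\ref{co:sub}, $X_{0-}\in L(H_{-r},H_{-s}\ads)$. According to
\cite[Corollary~8.2]{W}, this implies the Riccati equation and the statement on
$H_{-r}$. In particular, $\CP$ lies in the resolvent set of the part of
$A-BB^*X_{0-}$ in $H$. Let $x\in H$ and $\xi=(\lambda-A+BB^*X_{0-})^{-1}x$ with
$\lambda\in\CP$ large. Then $\xi=(\lambda-A)^{-1}(x-BB^*X_{0-}\xi)$, where
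$B^*X_{0-}\in L(H_s\ads,U)$. By \eqref{eq:res},
\[\|\xi\|_{H_s\ads}\le c|\lambda|^{s-1}\|x\|+c|\lambda|^{r+s-1}\|\xi\|_{H_s\ads},\]
and the last term can be absorbed. Using \eqref{eq:res} once more, we get
$\|\xi\|\le c(|\lambda|^{-1}+|\lambda|^{r+s-2})\|x\|\le c\|x\|/|\lambda|$.
\end{proof}

\begin{example}
Let $\Omega=\R\times(0,1)$, $H=L^2(\Omega)$ and $A=\Delta+\kappa$ with Neumann
conditions, where $\kappa\ge0$. Then $H_{1/2}=W^{1,2}(\Omega)$. We control the flux
through the lower edge: $U=W^{-1/2,2}(\R)$ and
$(Bu|\eta)=\langle u,\eta(\cdot,0)\rangle$. Let $C$ be the identity onto
$Y=W^{1,2}(\Omega)$. Here $r=s=\frac12$, and neither exponent can be lowered. The
resolvent of $A$ is not compact, and $\sigma(A)=(-\infty,\kappa]$ meets the imaginary
axis.

Condition \eqref{D} is trivial. Condition \eqref{S} for $\lambda\in\CP$ amounts to
\[\|\eta\|_{H_{1/2}}\le c_\lambda\bigl(\|(\bar\lambda-A)\eta\|_{H_{-1/2}}
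+\|\eta(\cdot,0)\|_{W^{1/2,2}}\bigr).\]
Take the Fourier transform in the first variable, with frequency $k$. For
$k^2\ge2\kappa+1$, the real part of the form of $\bar\lambda-\kappa+k^2-\partial^2$ on
$W^{1,2}(0,1)$ is at least $\frac12(\|\eta'\|^2+(1+k^2)\|\eta\|^2)$, which gives the
estimate uniformly. For the remaining compact set of $k$, consider the maps
\[\eta\mapsto\bigl((\bar\lambda-\kappa+k^2-\partial^2)\eta,\ \eta(0)\bigr)\]
from $W^{1,2}(0,1)$ to $W^{1,2}(0,1)'\times\C$. They have closed range and depend
continuously on $k$. They are injective, because an element of the kernel solves a
second order equation with $\eta(0)=\eta'(0)=0$. So they are uniformly bounded below,
and (S) holds.

Consequently the Riccati equation has a nonnegative solution that is bounded on $H_a$
for all $|a|<\frac12$. On each of these spaces the closed loop semigroup is analytic
and exponentially stable.
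\end{example}

\end{document}
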